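\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{Pin}{Theorem (Pinsky)}
\newtheorem*{IsKa}{Theorem (Ishige--Kawakami)}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\jx}{\langle x\rangle}

\begin{document}

\title[Fujita Exponent for an Arbitrary Potential]
{The Fujita Exponent for Semilinear Heat Equations with an Arbitrary Potential Bounded from Below}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive solutions of
\[
u_t=\Delta u-Vu+au^p
\]
with the Dirichlet condition in an arbitrary domain of $\R^n$, $n\ge2$. The potential $V$ is bounded from below, and $a\gneq0$ grows at most polynomially. No decay, symmetry or sign condition is placed on $V$. We prove that the Fujita exponent $p^*$ is the threshold for a Hardy inequality whose weight is built from the resolvent of $H=-\Delta+V$. If $H$ satisfies a Sobolev inequality and $a$ is of order $|x|^m$, we obtain
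\[
p^*=1+\frac{2(2+m)^+}{n+N},
\]
where $N$ is the spectral dimension of $H$ at zero energy. (An upper bound on $m$ is imposed unless $V\ge-C|x|^{-2}$.) Global solutions also fail to exist at $p=p^*$ if the heat kernel at a single point is at least $ct^{-N/2}$. For general $H\ge0$ we show that $p^*$ is finite if and only if $N>0$. If $H$ is subcritical and $a$ is bounded, then $p^*\le3$, and the number $3$ is optimal in every dimension.
\end{abstract}
\maketitle

\section{Introduction and Statement of Results}

Let $D\subseteq\R^n$, $n\ge2$, be a domain and let $p>1$. The subject of this paper is the problem
\begin{equation}\label{prob}
\begin{aligned}
&u_t=\Delta u-Vu+au^p\ \text{in}\ D\times(0,\infty);\\
&u=0\ \text{on}\ \partial D\times(0,\infty);\qquad u(x,0)=u_0(x)\gneq0\ \text{in}\ D.
\end{aligned}
\end{equation}
Write $\jx=(1+|x|^2)^{1/2}$. Our standing assumptions are that $V$ and $a$ are locally H\"older continuous in $D$ and that
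\begin{equation}\label{standing}
\inf_DV>-\infty,\qquad 0\lneq a\le C\jx^\ell\ \text{for some}\ \ell\ge0.
\end{equation}
Let $H=-\Delta+V$ be the self-adjoint operator on $L^2(D)$ associated with the closure of the form
\[
Q[\psi]=\int_D(|\nabla\psi|^2+V\psi^2)dx,\qquad\psi\in C_c^\infty(D),
\]
and let $P_t=e^{-tH}$. A \emph{global solution} is a nonnegative classical solution, bounded on each $D\times[0,T]$, which satisfies the initial and boundary conditions in the sense that
\begin{equation}\label{mild}
u(t)=P_tu_0+\int_0^tP_{t-s}(au(s)^p)ds.
\end{equation}
The \emph{Fujita exponent} $p^*\in[1,\infty]$ is the infimum of the $p>1$ for which some continuous $u_0\gneq0$ yields a global solution. Our nonexistence results will in fact exclude every \emph{positive supersolution}, that is, every positive classical solution of $u_t\ge\Delta u-Vu+au^p$ in $D\times(0,\infty)$, whatever its growth and boundary behavior.

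Fujita \cite{F} found that $p^*=1+\frac2n$ when $D=\R^n$, $V\equiv0$ and $a\equiv1$. Zhang \cite{Z} began the study of the dependence on $V$. He treated potentials of one sign and of order $|x|^{-b}$ with $b\ne2$. For $b=2$ he left open the value of $p^*$, and for negative $V$ even its finiteness. Ishige \cite{I} settled the case $0\le V\sim\omega|x|^{-2}$. Pinsky \cite{P} allowed $\omega$ to be negative and $a$ to satisfy
\begin{equation}\label{2sided}
c_1|x|^m\le a(x)\le c_2|x|^m\ \text{for large}\ |x|,\ \text{where}\ m\in\R,\ c_1,c_2>0.
\end{equation}
Denote by $\alpha(\omega,n)$ the larger root of $\alpha(\alpha+n-2)=\omega$.

\begin{Pin}
Let $D=\R^n$ and $0\neq\omega\ge-\frac14(n-2)^2$, and assume \eqref{2sided}.

\noindent i. If $V\ge\omega|x|^{-2}$ everywhere, then $p^*\le1+\frac{(2+m)^+}{n+\alpha(\omega,n)}$;

\noindent ii. If $V\le\omega|x|^{-2}$ near infinity, then $p^*\ge1+\frac{(2+m)^+}{n+\alpha(\omega,n)}$.
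\end{Pin}

The paper \cite{P} also considers $p=p^*$ and exterior domains. It shows moreover that negative spectrum can force $p^*=\infty$, so that $p^*$ jumps when $\omega$ crosses the Hardy constant.

Recall that $H\ge0$ is called \emph{subcritical} if it has a Green function, and \emph{critical} otherwise. Critical operators were included in \cite{IK}; see \cite{MS} for a one-dimensional counterpart.

\begin{IsKa}
Let $D=\R^n$, $a\equiv1$ and $H\ge0$. Let $V$ be radial and $C^1$, with $V=\omega r^{-2}+O(r^{-2-\theta})$ for some $\theta>0$ and $V'=O(r^{-3})$. Let $\alpha$ be the larger root of $\alpha(\alpha+n-2)=\omega$ if $H$ is subcritical, and the smaller root if $H$ is critical.

\noindent i. If $\alpha>-\frac n2$, then $p^*=\max\{1+\frac2{n+\alpha},\frac2{n+2\alpha}\}$;

\noindent ii. If $\alpha<-\frac n2$, then $p^*=\infty$.
\end{IsKa}

These results rest on a precise knowledge of a positive solution of $Hh=0$, as do those for cones \cite{BL,LM}. For general domains, with $V\equiv0$ and $a\equiv1$, Meier \cite{M} expressed $p^*$ through the best rate of decay of linear solutions in the supremum norm. His formula fails for negative potentials: for the potentials $\omega\jx^{-2}$ with $-\frac14(n-2)^2<\omega<0$ it gives $1+\frac2{n+2\alpha}$ in place of $1+\frac2{n+\alpha}$. Recent criteria for general semigroups, manifolds and graphs \cite{CFL,GHHS,GSX,LSZ,MP} use the sub-Markov property, or hypotheses on volume growth and heat kernels. There are also abstract tests for solvability \cite{BP,BC}, which for \eqref{prob} involve the full space-time kernel.

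We determine $p^*$ under \eqref{standing} alone, in terms of a linear stationary problem. Fix any $\phi\in C_c^\infty(D)$ with $\phi\gneq0$. Let $(\cdot,\cdot)$ and $\|\cdot\|$ be the inner product and norm of $L^2(D)$. For $H\ge0$ and $t\ge1$, put
\[
U_t=(1+tH)^{-1}\phi,\qquad Q_t[\psi]=Q[\psi]+\frac1t\|\psi\|^2.
\]
We say that \emph{the Hardy inequality holds for $p$} if there is a constant $C$ such that
\begin{equation}\label{hardy}
\int_DaU_t^{p-1}\psi^2dx\le C\,Q_t[\psi]\quad\text{for all}\ t\ge1,\ \psi\in C_c^\infty(D).
\end{equation}

\begin{theorem}\label{general}
Assume \eqref{standing}.

\noindent i. If $H$ is not nonnegative, then $p^*=\infty$.

\noindent ii. If $H\ge0$, then
\[
p^*=\inf\{p>1:\text{the Hardy inequality \eqref{hardy} holds for}\ p\}.
\]
More precisely, if \eqref{prob} has a positive supersolution, then the Hardy inequality holds for $p$. If the Hardy inequality holds for some $p_0\in(1,p)$, then \eqref{prob} has a global solution with $u_0=\epsilon\phi$ for all small $\epsilon>0$.
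\end{theorem}

In particular, global solutions exist for every $p>p^*$.

For a large class of potentials the threshold depends on $H$ through a single number. Let
\[
w(t)=P_t\phi,\qquad k(t)=(\phi,P_t\phi).
\]
For $H\ge0$, define the \emph{spectral dimension}
\[
N=\sup\{\nu\ge0:k(t)=O(t^{-\nu/2})\ \text{as}\ t\to\infty\}\in[0,\infty].
\]
By the local Harnack inequality, $k(t)$ is comparable for $t\ge1$ to the heat kernel $P_t(x_0,x_0)$ at any fixed point. Thus $N$ does not depend on $\phi$.

We say that $H$ \emph{satisfies the Sobolev inequality} if for every $q\in(2,\frac{2n}{n-2})$, with $\sigma=n(\frac12-\frac1q)\in(0,1)$,
\begin{equation}\label{sob}
\|\psi\|_q^2\le C_q\,t^{1-\sigma}Q_t[\psi]\quad\text{for all}\ t\ge1,\ \psi\in C_c^\infty(D).
\end{equation}
This implies $H\ge0$. It holds, in any domain, in each of the following cases.

(a) $Q[\psi]\ge c\|\nabla\psi\|^2$, by the Gagliardo--Nirenberg inequality. This covers all $V\ge0$ and all strongly subcritical $V$, meaning those with $-\Delta+(1+\epsilon)V\ge0$ for some $\epsilon>0$ \cite{DS}.

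(b) $n\ge3$ and $V\ge-\frac14(n-2)^2|x|^{-2}$. Indeed, the form with exactly this potential dominates $c\|\psi\|_q^2$ on a ball \cite{BV}. A partition of unity gives \eqref{sob} for that form at $t=1$, and scaling gives it for all $t$.

(c) $-\Delta h+Vh=0$ has a solution lying between two positive constants, since $Q[h\chi]=\int h^2|\nabla\chi|^2dx$. This covers periodic potentials whose spectrum begins at $0$.

\begin{theorem}\label{formula}
Assume \eqref{standing}, \eqref{2sided} and the Sobolev inequality \eqref{sob}. Assume also that
\begin{equation}\label{mcond}
\text{either}\quad(n-2)m<2N+4\quad\text{or}\quad V\ge-C\jx^{-2}.
\end{equation}

\noindent i. The Fujita exponent is
\begin{equation}\label{pN}
p^*=1+\frac{2(2+m)^+}{n+N}.
\end{equation}

\noindent ii. If $p^*>1$ and $\liminf_{t\to\infty}t^{N/2}k(t)>0$, then \eqref{prob} has no global solution for $p=p^*$.
\end{theorem}

\begin{remark}\label{examples}
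For $V=\omega\jx^{-2}$ on $\R^n$ with $\omega>-\frac14(n-2)^2$, the function $k$ is of order $t^{-N/2}$ with $N=n+2\alpha(\omega,n)$ \cite{GS05,IKO}. So \eqref{pN} reduces to Pinsky's formula, and $N$ is the dimension of the Bessel process used in \cite{P}. In case (c) with $D=\R^n$, the function $k$ is of order $t^{-n/2}$.

For an example that is neither radial nor decaying, write $x=(x_1,\dots,x_j)$ with $x_i\in\R^{n_i}$, $n_i\ge3$, and let
\[
V=\sum_i\frac{\omega_i}{1+|x_i|^2},\qquad\omega_i>-\tfrac14(n_i-2)^2.
\]
Then (a) holds and the heat kernel is a product, so $N=n+2\sum\alpha(\omega_i,n_i)$. For $a\equiv1$, global solutions exist if and only if $p>1+2/(n+\sum\alpha(\omega_i,n_i))$.
\end{remark}

\begin{remark}
Condition \eqref{mcond} is automatic if $m\le0$ or $n=2$, and it is not used for nonexistence. Some such condition is needed. In the last example take $j=2$ and $\omega_1<0=\omega_2$. Then $U_t\ge ct^{-N/2}$ on a unit ball centered at a point with $x_1=0$, $|x_2|=\sqrt t$. Testing \eqref{hardy} on this ball gives $p^*\ge1+\frac mN$. Since $N<n$, this exceeds \eqref{pN} for large $m$.
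\end{remark}

\begin{remark}
The lower bound on $k$ in part (ii) cannot be omitted. Let $V\equiv0$ in the exterior of a disc in $\R^2$, and let $m>0$. Here $N=2$ and $w\le C(t\log t)^{-1}e^{-c|x|^2/t}$ for large $t$ \cite{GS02}. At $p=p^*=2+\frac m2$ we get $\|aw(t)^{p-1}\|_\infty\le Ct^{-1}(\log t)^{-1-m/2}$, so global solutions exist by \eqref{weissler} below. (This case should be excepted from the discussion of $p=p^*$ in the arXiv version of \cite{P}.) Thus both alternatives occur at $p=p^*$. We do not decide between them for every $V$.
\end{remark}

Our last theorem answers the question of the finiteness of $p^*$ for all potentials, and describes what $N$ controls when \eqref{sob} is dropped.

\begin{theorem}\label{universal}
Assume \eqref{standing} and $H\ge0$.

\noindent i. One has $p^*<\infty$ if and only if $N>0$. There is no global solution if $\int_0^\infty k(t)^pdt=\infty$.

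\noindent ii. If $a$ lies between two positive constants, then
\[
\max\Big\{1+\frac4{n+N},\ \frac2N\Big\}\le p^*\le1+\frac4N.
\]
In particular, $p^*=1$ if and only if $N=\infty$.

\noindent iii. If $H$ is subcritical and $a$ is bounded, then global solutions exist for all $p\ge3$.

\noindent iv. For every $b<2$ there is a smooth $V=O(|x|^{-b})$ on $\R^n$ such that $H$ is subcritical and, for $a\equiv1$, no global solution exists when $1<p<3$.
\end{theorem}

\begin{remark}
The lower bound in (ii) is attained in the theorem of Ishige and Kawakami, where $N=n+2\alpha$. The upper bound is attained in (iv), where necessarily $N=2$.

The jump found in \cite{P} is a general phenomenon. In a family $H+\beta V_1$, $\beta\in\R$, with $V_1\gneq0$ bounded and locally H\"older, at most one operator is critical. For bounded $a$, every other member has either $p^*\le3$ or $p^*=\infty$.
\end{remark}

We now describe the proofs, which use no global Harnack inequality and no two-sided Gaussian bounds. Necessity of \eqref{hardy} comes from a substitution due to Brezis and Cabr\'e \cite{BC}, followed by a Laplace transform.

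The difficulty in the converse is that \eqref{hardy} is an $L^2$ statement, while a supersolution requires pointwise control. Let $v_\eta$ solve the linear equation with the additional source term $\eta aw^{p_0-1}v_\eta$. The Hardy inequality gives only a crude bound on $v_\eta$, with no decay. However, $\log v_\eta(x,t)$ is convex in $\eta$, a familiar consequence of the Feynman--Kac formula (compare \cite{S}). Hence $v_{\theta\eta}\le w^{1-\theta}v_\eta^\theta$. For small $\theta$ this recovers almost all of the decay of $w$ at every point, whatever the shape of $w$.

For $p=p^*$, the usual proof sums equal contributions from all time scales, using the known profile of $w$. Here the profile is unknown and may change from scale to scale, so a contribution made at one time might be lost later. We study the paths that begin and end in the support of $\phi$. The Sobolev inequality prevents them from spending many scales in sets of small volume. A global solution would force them into infinitely many disjoint level sets of the rescaled function $w$, and there is not enough volume for all of these sets.

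Section 2 contains the linear estimates. Theorem \ref{general} is proved in section 3, the two parts of Theorem \ref{formula} in sections 4 and 5, and Theorem \ref{universal} in section 6.

\section{Estimates for the Linear Equation}

Constants $c,C>0$ may depend on the data and the exponents, but not on $x$, on time variables or on test functions. We write $B_r=\{|x|<r\}$ and extend functions by zero outside $D$. Inequalities such as \eqref{hardy} and \eqref{sob} extend to the domain of $Q$ by Fatou's lemma.

The kernel of $P_t$ is continuous, positive, symmetric and bounded by $e^{Ct}\Gamma_t(x-y)$, where $\Gamma_t$ is the Gauss kernel. Fix a closed ball $B\subset D$ on which $a>0$. By positivity of the kernel,
\begin{equation}\label{local}
P_1g\ge c\,(\phi,g)\ \text{on}\ B,\quad\text{for all}\ g\ge0.
\end{equation}

Let $X$ be Brownian motion with generator $\Delta$, and let $\tau_D$ be its exit time from $D$. For a bounded Borel function $W\ge0$ on $D\times[s,t]$, the evolution operator of $v_t+Hv=Wv$ is
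\begin{equation}\label{FK}
P^W_{s,t}g(x)=E_x\Big[e^{\int_0^{t-s}(W(X_r,t-r)-V(X_r))dr}g(X_{t-s});\ \tau_D>t-s\Big].
\end{equation}
Put
\[
\xi(x,t)=\frac{|x|}{\sqrt{1+t}},\quad\text{so that}\quad|\nabla\xi|^2+\xi_t=\frac{1-\xi/2}{1+t}.
\]
For $v(t)=P^W_{s,t}w(s)$ and for $\zeta=0$ or $\zeta=\xi$, we have the energy identity
\begin{equation}\label{energy}
\frac12\frac d{dt}\|e^\zeta v\|^2=-Q[e^\zeta v]+\int_D(W+|\nabla\zeta|^2+\zeta_t)e^{2\zeta}v^2dx\quad\text{for a.e.}\ t.
\end{equation}
To obtain it, test the equation with $e^{2\min(\zeta,j)}v$, integrate in time and let $j\to\infty$. The limit is justified by the Gaussian decay of $v$ on bounded time intervals.

In the rest of this section $H\ge0$. By the spectral theorem, $k$ is nonincreasing and log-convex, and
\begin{equation}\label{spec}
(w(s),w(t))=k(s+t),\qquad Q_t[w(s)]\le\frac{2k(t)}t\ \text{for}\ s\ge t.
\end{equation}
Also $U_t=\frac1t\int_0^\infty e^{-s/t}w(s)ds$, and
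\begin{equation}\label{U}
\frac1t\int_t^{2t}w(s)ds\le e^2U_t,\qquad k(t)\le C(\phi,U_t),\qquad Q_t[U_t]=\frac{(\phi,U_t)}t.
\end{equation}

The first lemma is a version of the weighted integral estimates of \cite{G}.

\begin{lemma}\label{tight}
Let $\nu\ge0$ and suppose that $k(s)\le M(1+s)^{-\nu/2}$ for $0\le s\le T$. Then
\[
\|e^{\xi(s)}w(s)\|^2\le CM(1+s)^{-\nu/2}\quad\text{for}\ 0\le s\le2T,
\]
with $C$ independent of $M$ and $T$.
\end{lemma}

\begin{proof}
Let $y(s)$ denote the left hand side. By \eqref{energy} with $W=0$,
\[
(1+s)y'\le\int_D(2-\xi)e^{2\xi}w^2dx\le-\Big(1+\frac\nu2\Big)y+C\|w\|^2,
\]
since $(3+\frac\nu2-\xi)e^{2\xi}$ is bounded above. For $s\le2T$ we have $\|w(s)\|^2=k(2s)\le k(\frac s2)\le CM(1+s)^{-\nu/2}$. Hence $((1+s)^{1+\nu/2}y)'\le CM$. Now integrate, using $y(0)\le Ck(0)\le CM$.
\end{proof}

For $t\ge1$ we have $w(t)\le C\,\Gamma_1*w(t-1)$ and $\xi(x,t)\le\xi(y,t-1)+|x-y|$. The Cauchy--Schwarz inequality, together with \eqref{spec} and with Lemma \ref{tight} for $\nu=0$, therefore gives
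\begin{equation}\label{point}
w(x,t)\le Ck(t)^{1/2},\qquad w(x,t)\le Ce^{-\xi(x,t)}
\end{equation}
for $t\ge2$. For $t\le2$ these bounds follow from the Gaussian bound on the kernel. In particular, for each $\gamma>0$,
\begin{equation}\label{aw}
a\,w(t)^\gamma\le C_\gamma(1+t)^{\ell/2}.
\end{equation}

The next lemma passes from the resolvent back to the semigroup.

\begin{lemma}\label{tauber}
For each $\theta\in(0,1)$, one has $w(x,t)\le C_\theta U_t(x)^{1-\theta}$ for $x\in D$, $t\ge2$.
\end{lemma}

\begin{proof}
For $1\le s\le2$, let $f(s)=w(x,ts)=(P_1(x,\cdot),P_{ts-1}\phi)$. Since $ts-1\ge\frac t2$, the spectral theorem gives
\[
|f^{(j)}(s)|\le Ct^j\|H^jP_{ts-1}\phi\|\le C_j.
\]
Compare $f$ with its Taylor polynomial of degree $j-1$ at $s=1$, and use the equivalence of norms on polynomials of that degree. For $0<h\le1$ this yields
\[
f(1)\le C_j\Big(\frac1h\int_1^{1+h}f(s)ds+h^j\Big)\le C_j\Big(\frac{e^2U_t(x)}h+h^j\Big).
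\]
By \eqref{point}, $U_t$ is uniformly bounded. It remains to take $h=\min\{1,U_t(x)^{1/(j+1)}\}$ with $j+1\ge\frac1\theta$.
\end{proof}

\section{Proof of Theorem \ref{general}}

We need two lemmas, one for each direction. The first is a parabolic form of the argument in \cite{BC}, and does not assume $H\ge0$.

\begin{lemma}\label{necessary}
If \eqref{prob} has a positive supersolution, then there is a constant $K$ such that
\begin{equation}\label{gauge}
\int_0^tP_{t-s}(aw(s)^p)ds\le Kw(t)\quad\text{for all}\ t>0.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal L=\partial_t-\Delta+V$. If $y\ge0$ is a classical solution of $\mathcal Ly\ge g\ge0$, then the maximum principle on an exhaustion of $D$ gives
\begin{equation}\label{minimal}
y(t)\ge P_{t-s}y(s)+\int_s^tP_{t-r}g(r)dr.
\end{equation}
After a shift in time, the supersolution $u$ satisfies $u(0)\ge\epsilon\phi$ for some $\epsilon>0$. Thus $z=u/(\epsilon w)\ge1$.

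Let $\Phi(z)=\frac{1-z^{1-p}}{p-1}$ and $y=\epsilon w\Phi(z)$. Then $0\le y\le\frac{\epsilon w}{p-1}$. Since $\Phi$ is concave and $\Phi'(z)=z^{-p}$,
\[
\mathcal Ly=\Phi'(z)\mathcal Lu-\epsilon w\Phi''(z)|\nabla z|^2\ge z^{-p}au^p=\epsilon^paw^p.
\]
Letting $s\to0$ in \eqref{minimal} gives \eqref{gauge} with $K=\epsilon^{1-p}/(p-1)$.
\end{proof}

\begin{lemma}\label{sufficient}
Let $H\ge0$, $p_0>1$ and $\delta>0$. Suppose that for all $t\ge2$ and all $\psi\in C_c^\infty(D)$,
\begin{equation}\label{decayhardy}
k(t)\le Ct^{-\delta},\qquad\int_Daw(t)^{p_0-1}\psi^2dx\le Ct^{-\delta}Q_t[\psi].
\end{equation}
Then for each $p>p_0$ and all small $\epsilon>0$, problem \eqref{prob} has a global solution with $u_0=\epsilon\phi$.
\end{lemma}

\begin{proof}
Let $W=aw^{p_0-1}$. By \eqref{aw}, $W\le C(1+t)^{\ell/2}$. For $\eta\ge0$ let $v_\eta(t)=P_{0,t}^{\eta W}\phi$, so that $v_0=w$. Fix $\eta>0$ so small that
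\[
\eta\int_DW(t)\psi^2dx\le Q[\psi]+t^{-1-\delta}\|\psi\|^2\quad\text{for}\ t\ge2.
\]
By \eqref{energy} with $\zeta=0$, the norm $\|v_\eta(t)\|$ is bounded in $t$.

For $t\ge1$, apply \eqref{FK} on $[t-h,t]$ with $h=(1+t)^{-\ell/2}$. The exponential factor is then bounded, so
\[
v_\eta(t)\le C\,\Gamma_h*v_\eta(t-h)\le Ch^{-n/4}=C(1+t)^{n\ell/8}.
\]
The final bound also holds for $t\le1$. By \eqref{point}, $w\le C(1+t)^{-\delta/2}$. Therefore
\[
v_\eta\le Cw^{-\kappa}\ \text{in}\ D\times(0,\infty),\qquad\kappa=\frac{n\ell}{4\delta}.
\]

Define $\theta\in(0,1)$ by $1-\theta(1+\kappa)=\frac{p_0-1}{p-1}$, and put $v=v_{\theta\eta}$. H\"older's inequality in \eqref{FK} gives
\[
v\le w^{1-\theta}v_\eta^\theta\le Cw^{\frac{p_0-1}{p-1}}.
\]
So $v$ is bounded and $av^{p-1}\le C'W$. If $C'\epsilon^{p-1}\le\theta\eta$, then $\bar u=\epsilon v$ satisfies
\[
\bar u(t)=\epsilon w(t)+\int_0^tP_{t-s}(\theta\eta W(s)\bar u(s))ds\ge\epsilon w(t)+\int_0^tP_{t-s}(a\bar u(s)^p)ds.
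\]
The Picard iterates for \eqref{mild}, started at $\epsilon w$, therefore increase to a solution $u\le\bar u$. The function $au^p$ is bounded on bounded time intervals, and $u$ is classical by interior regularity.
\end{proof}

\begin{proof}[Proof of part (i) of Theorem \ref{general}]
Suppose that there is a positive supersolution. By \eqref{local}, $w(s+1)\ge ck(s)$ on $B$. Take the inner product of \eqref{gauge} at time $t+2$ with $\phi$, and keep only the integral over $B\times[1,t+1]$. This gives
\begin{equation}\label{renewal}
\int_0^tk(t-s)k(s)^pds\le Ck(t+2).
\end{equation}

Suppose that $Q[\psi]<0$ for some $\psi\in C_c^\infty(D)$. Since $|\psi|\le Cw(1)$, we have $C^2k(t+2)\ge(\psi,P_t\psi)\to\infty$. As $k$ is convex, it is eventually increasing, and \eqref{renewal} yields $k(t+3)\ge ck(t)^p$ for large $t$. Thus $k$ grows faster than every exponential. This contradicts $k(t)\le Ce^{Ct}$.
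\end{proof}

\begin{proof}[Proof of part (ii) of Theorem \ref{general}]
Suppose first that there is a positive supersolution. Fix $t\ge1$ and let $G=(H+\frac1t)^{-1}$. Integrate \eqref{gauge}, taken at time $r$, against $\frac1te^{-r/t}dr$. By Jensen's inequality,
\[
G(aU_t^p)\le G\Big(\frac at\int_0^\infty e^{-s/t}w(s)^pds\Big)\le KU_t.
\]
Let $W=\min(aU_t^{p-1},j)$, so that $G(WU_t)\le KU_t$. Schur's test with the function $W^{1/2}U_t$ shows that $W^{1/2}GW^{1/2}$ has norm at most $K$ on $L^2(D)$. Equivalently, $\int W\psi^2dx\le KQ_t[\psi]$. Letting $j\to\infty$ gives \eqref{hardy}.

Conversely, suppose that the Hardy inequality holds for some $p_0\in(1,p)$. By \eqref{local}, $U_t\ge e^{-1/t}P_1U_t\ge c(\phi,U_t)$ on $B$. Taking $\psi=U_t$ and using \eqref{U}, we get
\[
(\phi,U_t)^{p_0+1}\le C\int_DaU_t^{p_0+1}dx\le\frac Ct(\phi,U_t).
\]
Hence $k(t)\le Ct^{-1/p_0}$.

Choose $p_1\in(p_0,p)$, and then $\theta\in(0,1)$ such that $\gamma=p_1-1-\frac{p_0-1}{1-\theta}>0$. By Lemma \ref{tauber} and \eqref{point},
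\[
w(t)^{p_1-1}\le Cw(t)^\gamma U_t^{p_0-1}\le Ct^{-\frac\gamma{2p_0}}U_t^{p_0-1}\quad\text{for}\ t\ge2.
\]
So \eqref{decayhardy} holds with $p_1$ in place of $p_0$, and Lemma \ref{sufficient} applies.
\end{proof}

\section{Proof of Part (i) of Theorem \ref{formula}}

We begin with two consequences of \eqref{sob}. By \eqref{U}, $(\phi,U_t)^2\le C\|U_t\|_q^2\le Ct^{-\sigma}(\phi,U_t)$ for every $\sigma\in(0,1)$. Hence $N\ge2$. Next, fixing any admissible $q$ and using H\"older's inequality, we have for measurable $F\subset D$ and $t\ge1$,
\begin{equation}\label{small}
\frac1t\int_F\psi^2dx\le C\big(t^{-n/2}|F|\big)^{2\sigma/n}Q_t[\psi].
\end{equation}

\medskip
\noindent\emph{The upper bound on $p^*$.}
Here we use only $a\le C\jx^m$. If $m\le-2$, we may replace $m$ by a number in $(-2,0)$ and later let it decrease to $-2$. So assume that $m>-2$.

Let $0<\nu<N$, so that $k(t)\le Ct^{-\nu/2}$. If the first alternative in \eqref{mcond} holds, take $\nu$ large enough that $(n-2)m<2\nu+4$. Let $p_0$ be slightly larger than $1+\frac{2(2+m)}{n+\nu}$. Then
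\[
\delta_0=\frac{(n+\nu)(p_0-1)}4-1-\frac m2>0.
\]
We will verify \eqref{decayhardy} for some $\delta>0$. Lemma \ref{sufficient} then gives $p^*\le p_0$, and the upper bound follows on decreasing $p_0$ and letting $\nu\uparrow N$.

Let $t\ge2$ and $R=\sqrt t\log^2(1+t)$. By \eqref{point}, $aw(t)^{p_0-1}\le Ct^{-2}$ outside $B_R$. That region contributes at most $Ct^{-1}Q_t[\psi]$. It therefore suffices to prove
\begin{equation}\label{inside}
\int_{B_R}aw(t)^{p_0-1}\psi^2dx\le Ct^{-\delta_0}\log^C(1+t)\,Q_t[\psi].
\end{equation}

Suppose first that $(n-2)m<2\nu+4$, and write $m^-=\max(-m,0)$. For either sign of $m$, we can take $p_0$ so that $(p_0-1)(n-2)<2(2-m^-)$. This inequality is equivalent to $(p_0+1)\frac{n-2}{2n}<1-\frac{m^-}n$. So there is a $q\in(2,\frac{2n}{n-2})$ with
\[
\frac1r:=1-\frac{p_0+1}q>\frac{m^-}n.
\]
By \eqref{sob} and \eqref{spec}, $\|w(t)\|_q^2\le Ct^{-\sigma-\nu/2}$. H\"older's inequality bounds the left hand side of \eqref{inside} by
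\[
CR^{m+\frac nr}\|w(t)\|_q^{p_0-1}\|\psi\|_q^2\le CR^{m+\frac nr}\,t^{1-\frac{\sigma(p_0+1)}2-\frac{\nu(p_0-1)}4}Q_t[\psi].
\]
Since $\frac n{2r}-\frac{\sigma(p_0+1)}2=-\frac{n(p_0-1)}4$, this is \eqref{inside}.

Suppose instead that $V\ge-C\jx^{-2}$. Then $w$, extended by zero, is a weak subsolution of $w_t=\Delta w+C\jx^{-2}w$ in $\R^n$. On the parabolic cylinder with vertex $(x,t)$ and radius $\rho=\frac12\min(\jx,\sqrt t)$, the zeroth order coefficient is at most $C\rho^{-2}$. The mean value inequality for subsolutions gives
\[
w(x,t)^2\le C\rho^{-n}\sup_{t-\rho^2\le s\le t}\|w(s)\|^2\le C\rho^{-n}t^{-\nu/2}.
\]
Thus, on $B_R$,
\[
aw(t)^{p_0-1}\le Ct^{-\frac{\nu(p_0-1)}4}\log^C(1+t)\,\jx^\beta,\qquad\beta=m-\frac{n(p_0-1)}2.
\]
Since $\nu>0$, we can take $p_0$ so that $\beta>-2$. Choose $q$ with $2\sigma>-\beta$. By H\"older's inequality and \eqref{sob},
\[
\int_{B_R}\jx^\beta\psi^2dx\le CR^{\beta+2\sigma}t^{1-\sigma}Q_t[\psi].
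\]
Since $1+\frac\beta2-\frac{\nu(p_0-1)}4=-\delta_0$, we again obtain \eqref{inside}.

\medskip
\noindent\emph{The lower bound on $p^*$.}
If $p>1$ is smaller than the right hand side of \eqref{pN}, then the number $\nu$ in the next lemma exceeds $N$. The lemma then excludes positive supersolutions, which completes the proof of part (i).

\begin{lemma}\label{decay}
Assume either that \eqref{2sided} and \eqref{sob} hold, or that $m=0$ and $\inf_Da>0$. Suppose that \eqref{prob} has a positive supersolution and that $\nu=\frac{2(2+m)}{p-1}-n>0$. Then $k(t)\le C(1+t)^{-\nu/2}$.
\end{lemma}

\begin{proof}
By Theorem \ref{general}, $H\ge0$ and \eqref{hardy} holds. It suffices to bound $(1+T)^{\nu/2}k(T)$ for those large $T$ at which this function attains its maximum over $[0,T]$. For such $T$ we have $k(\frac T2)\le2^{\nu/2}k(T)$, so log-convexity gives $k(4T)\ge2^{-3\nu}k(T)$.

Let $z=\frac1T\int_T^{2T}w(s)ds$. By \eqref{spec} and Lemma \ref{tight},
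\begin{equation}\label{z}
\|z\|^2\ge2^{-3\nu}k(T),\qquad Q_T[z]\le\frac{2k(T)}T,\qquad\|e^{|x|/\sqrt{3T}}z\|^2\le Ck(T).
\end{equation}
Hence, for a large fixed $R$, at most a quarter of $\|z\|^2$ comes from $|x|>R\sqrt T$. If \eqref{sob} holds, then by \eqref{small} at most a quarter comes from $|x|<\rho\sqrt T$, for a small fixed $\rho$. Under either hypothesis we therefore have a set $\Omega\subset D$ with
\[
|\Omega|\le CT^{n/2},\qquad\int_\Omega z^2dx\ge ck(T),\qquad a\ge cT^{m/2}\ \text{on}\ \Omega.
\]
Now use H\"older's inequality, the bound $z\le e^2U_T$, \eqref{hardy} and \eqref{z}:
\[
cT^{\frac m2-\frac{n(p-1)}4}k(T)^{\frac{p+1}2}\le\int_Daz^{p+1}dx\le C\int_DaU_T^{p-1}z^2dx\le\frac{Ck(T)}T.
\]
This says that $k(T)\le CT^{-\nu/2}$.
\end{proof}

\section{Proof of Part (ii) of Theorem \ref{formula}}

Let $p=p^*>1$, so that $N<\infty$ and
\begin{equation}\label{critical}
\frac{(n+N)(p-1)}4=1+\frac m2.
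\end{equation}
Suppose, for a contradiction, that there is a positive supersolution. By the hypothesis on $k$, Lemma \ref{decay} and Lemma \ref{tight},
\begin{equation}\label{exact}
ct^{-N/2}\le k(t)\le Ct^{-N/2},\qquad\|e^{\xi(t)}w(t)\|\le Ct^{-N/4}\quad\text{for}\ t\ge1.
\end{equation}
For $0<s\le t$, define
\[
\mu_{t,s}(dx)=\frac{w(x,s)\,w(x,2t-s)}{k(2t)}\,dx.
\]
By \eqref{spec} this is a probability measure on $D$. Taking the inner product of \eqref{gauge} with $w(t)$ gives
\begin{equation}\label{bridge}
\int_0^t\int_Daw(s)^{p-1}d\mu_{t,s}\,ds\le K.
\end{equation}

The key lemma says that, at most scales, these measures avoid sets of small volume. We first use it to finish the argument, and prove it afterwards.

\begin{lemma}\label{key}
There exist $R,\eta>0$ with the following property. Let $L\ge1$, $s_0\ge1$ and $t=e^Ls_0$. Let $F\subset D\times[s_0,t]$ be a Borel set whose sections satisfy $|F_s|\le\eta s^{n/2}$. Then
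\[
\int_{s_0}^t\mu_{t,s}\big(F_s\cup\{|x|>R\sqrt s\}\big)\frac{ds}s\le\frac L4.
\]
\end{lemma}

\begin{proof}[Proof of part (ii) of Theorem \ref{formula}]
Choose $\rho\in(0,R)$ with $|B_\rho|\le\frac\eta2$, and let
\[
\Omega_s=\{x\in D:\rho\sqrt s\le|x|\le R\sqrt s\},\qquad f_s(x)=s^{\frac{n+N}4}w(x,s).
\]
Fix $s_1\ge1$ such that \eqref{2sided} holds on $\Omega_s$ for $s\ge s_1$. Let $s_0\ge s_1$, $L\ge1$, $t=e^Ls_0$ and $\epsilon>0$.

On $\Omega_s\cap\{f_s>\epsilon\}$, relation \eqref{critical} gives $aw(s)^{p-1}\ge c\epsilon^{p-1}/s$. So by \eqref{bridge},
\begin{equation}\label{high}
\int_{s_0}^t\mu_{t,s}(\Omega_s\cap\{f_s>\epsilon\})\frac{ds}s\le C_1\epsilon^{1-p}.
\end{equation}
For $s_0\le s\le t$ we have $\|w(2t-s)\|\le k(2t)^{1/2}$. So by the Cauchy--Schwarz inequality and \eqref{exact},
\begin{equation}\label{low}
\mu_{t,s}(\Omega_s\cap\{f_s\le\epsilon\})\le\frac{\epsilon s^{-\frac{n+N}4}|\Omega_s|^{1/2}}{k(2t)^{1/2}}\le C_2\,\epsilon\,e^{NL/4}.
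\end{equation}
The constants $C_1,C_2$ do not depend on $s_0$, $L$ or $\epsilon$.

Starting from $\epsilon_0=1$, define
\[
L_i=1+8C_1\epsilon_i^{1-p},\qquad\epsilon_{i+1}=\min\Big\{\frac{\epsilon_i}2,\ \frac{e^{-NL_i/4}}{8C_2}\Big\},
\]
and let
\[
G_{i,s}=\Omega_s\cap\{\epsilon_{i+1}<f_s\le\epsilon_i\},\qquad Z_i=\Big\{s\ge s_1:|G_{i,s}|>\frac\eta2s^{n/2}\Big\}.
\]
These sets do not depend on $t$. For fixed $s$, the sets $G_{i,s}$ are disjoint subsets of the closed ball of radius $R\sqrt s$. Therefore
\begin{equation}\label{count}
\sum_{i\ge0}1_{Z_i}(s)\le\frac{2|B_R|}\eta\quad\text{for all}\ s.
\end{equation}

Now fix $i$ and $s_0\ge s_1$, and put $t=e^{L_i}s_0$. Let $F_s=G_{i,s}\cup(D\cap B_{\rho\sqrt s})$ for $s\notin Z_i$, and let $F_s=\emptyset$ for $s\in Z_i$. Then $|F_s|\le\eta s^{n/2}$. For $s\notin Z_i$, the domain $D$ is covered by the three sets
\[
F_s\cup\{|x|>R\sqrt s\},\qquad\Omega_s\cap\{f_s>\epsilon_i\},\qquad\Omega_s\cap\{f_s\le\epsilon_{i+1}\}.
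\]
Since $\mu_{t,s}(D)=1$, Lemma \ref{key}, \eqref{high} and \eqref{low} give
\[
\int_{[s_0,t]\setminus Z_i}\frac{ds}s\le\frac{L_i}4+\frac{L_i}8+\frac{L_i}8=\frac{L_i}2.
\]
Thus, in the measure $ds/s$, the set $Z_i$ fills at least half of every interval of length $L_i$ in $[s_1,\infty)$. Consequently
\[
\liminf_{T\to\infty}\frac1{\log T}\int_1^T1_{Z_i}(s)\frac{ds}s\ge\frac12\quad\text{for every}\ i.
\]
Summing over finitely many indices, more than $4|B_R|/\eta$ in number, contradicts \eqref{count}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Let $A>0$, to be chosen below. By \eqref{small}, there is an $\eta=\eta(A)>0$ such that $|F_s|\le\eta s^{n/2}$ implies
\[
\frac As\int_{F_s}\psi^2dx\le Q[\psi]+\frac1s\|\psi\|^2.
\]
Let
\[
W(x,s)=\frac As\big(1_{F_s}(x)+1_{\{\xi(x,s)>4A\}}\big),\qquad v(s)=P^W_{s_0,s}w(s_0).
\]
For $s\ge1$ we have $|\nabla\xi|^2+\partial_s\xi\le\frac1s-\frac\xi{4s}$, and the negative term absorbs the second part of $W$. So \eqref{energy} yields
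\[
\frac12\frac d{ds}\|e^\xi v\|^2\le\frac2s\|e^\xi v\|^2.
\]
By \eqref{exact}, it follows that $\|v(t)\|\le Ce^{2L}s_0^{-N/4}$, and hence
\begin{equation}\label{moment}
\frac{(w(t),v(t))}{k(2t)}\le\frac{\|v(t)\|}{k(2t)^{1/2}}\le Ce^{(2+\frac N4)L}\le e^{C_0L}.
\end{equation}
Here $C_0>0$ is independent of $A$, $F$, $L$ and $s_0$.

Define a measure $\mathbb M$ on paths $(X_r)_{0\le r\le t-s_0}$ by
\[
\mathbb M[Y]=\int_D\frac{w(x,t)}{k(2t)}E_x\Big[Ye^{-\int_0^{t-s_0}V(X_r)dr}w(X_{t-s_0},s_0);\ \tau_D>t-s_0\Big]dx.
\]
For $s_0\le s\le t$ and bounded $g$, the Markov property and the symmetry of $P_{t-s}$ give
\[
\mathbb M[g(X_{t-s})]=\frac{(w(t),P_{t-s}(gw(s)))}{k(2t)}=\int_Dg\,d\mu_{t,s}.
\]
In particular, $\mathbb M$ is a probability measure. By \eqref{FK}, the left hand side of \eqref{moment} equals $\mathbb M[\exp\int_{s_0}^tW(X_{t-s},s)ds]$. Jensen's inequality now gives
\[
A\int_{s_0}^t\mu_{t,s}\big(F_s\cup\{\xi(\cdot,s)>4A\}\big)\frac{ds}s\le C_0L.
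\]
Take $A=4C_0$ and $R=8A$, and note that $|x|>R\sqrt s$ implies $\xi(x,s)>4A$.
\end{proof}

\section{Proof of Theorem \ref{universal}}

\begin{proof}[Proof of parts (i)--(iii)]
Suppose that there is a positive supersolution. Since $k$ is nonincreasing, \eqref{renewal} gives $\int_0^\infty k^pdt<\infty$. Hence $k(t)\le Ct^{-1/p}$ and $N\ge\frac2p$. This proves the nonexistence statements in (i), as well as the bound $p^*\ge\frac2N$. The other lower bound in (ii) follows from Lemma \ref{decay} with $m=0$.

For existence we use the criterion of Weissler \cite{W} and Meier \cite{M}: there is a global solution if
\begin{equation}\label{weissler}
I=\int_0^\infty\|aw(t)^{p-1}\|_\infty dt<\infty.
\end{equation}
Indeed, $\int_0^tP_{t-s}(aw(s)^p)ds\le Iw(t)$. So $2\epsilon w$ is a supersolution of \eqref{mild} with $u_0=\epsilon\phi$ as soon as $(2\epsilon)^pI\le\epsilon$.

By \eqref{point} and \eqref{aw}, the integrand in \eqref{weissler} is at most $C(1+t)^{\ell/2}k(t)^{(p-2)/2}$ for $p>2$. This is integrable for large $p$ if $N>0$, which completes (i).

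If $a$ is bounded, the integrand is at most $Ck(t)^{(p-1)/2}$. This is integrable for $p>1+\frac4N$, which completes (ii). Finally, subcriticality means that $\int_0^\infty k\,dt<\infty$, and then \eqref{weissler} holds for all $p\ge3$. This proves (iii).
\end{proof}

\begin{proof}[Proof of part (iv)]
Choose $\gamma\in(0,\frac14]$ with $2-4\gamma\ge b$, and let
\[
h(x)=\jx\exp\big(\jx^\gamma\sin^2(\jx^\gamma)\big),\qquad V=\frac{\Delta h}h.
\]
We have $|\nabla\log h|=O(\jx^{2\gamma-1})$ and $\Delta\log h=O(\jx^{3\gamma-2})$, so $V=O(\jx^{4\gamma-2})$. For $\chi\in C_c^\infty(\R^n)$,
\[
Q[h\chi]=\int h^2|\nabla\chi|^2dx\ge\int|x|^2|\nabla\chi|^2dx\ge\frac{n^2}4\int\chi^2dx.
\]
Thus $(\phi,\psi)^2\le CQ[\psi]$. With $\psi=U_t$ this gives $t(\phi,U_t)\le C$, and letting $t\to\infty$ gives $\int_0^\infty k\,dt<\infty$. So $H$ is subcritical.

For large $j$, define $r_j$ by $(1+r_j^2)^{\gamma/2}=j\pi$. Let $\lambda_j>0$ be the principal Dirichlet eigenvalue of $H$ in $B_{r_j}$, and let $\psi_j=h\chi_j>0$ be the radial eigenfunction with $\chi_j(0)=1$.

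Since $\nabla\log h$ is bounded, we have $h\le Cr_j$ for $r_j-1\le|x|\le r_j$. For the same reason, $h\ge ce^{j\pi}$ within distance $1$ of the sphere $\jx^\gamma=(j-\frac12)\pi$. The test function $h\min(1,r_j-|x|)$ therefore shows that
\begin{equation}\label{eig}
\lambda_j\le Cr_j^{n+1}e^{-2j\pi}.
\end{equation}
Because $\operatorname{div}(h^2\nabla\chi_j)=-\lambda_jh^2\chi_j<0$, the function $\chi_j$ is radially decreasing. Hence
\[
\int_{B_{r_j}}\psi_jdx\le\int_{B_{r_j}}h\,dx\le Cr_j^{n+1}e^{j\pi}.
\]
By Harnack's inequality, $\psi_j\ge c$ on $B_1$, uniformly in $j$.

Now let $u$ be a positive supersolution with $a\equiv1$. As in Kaplan's argument \cite{K}, the function $y(t)=\int u(t)\psi_jdx\big/\int\psi_jdx$ satisfies $y'\ge-\lambda_jy+y^p$. Since $y$ is finite for all time, $y(1)^{p-1}\le\lambda_j$. Together with \eqref{eig} and the bounds on $\psi_j$, this gives
\[
\big(cr_j^{-n-1}e^{-j\pi}\big)^{p-1}\le Cr_j^{n+1}e^{-2j\pi}.
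\]
The radii $r_j$ grow only polynomially in $j$. Letting $j\to\infty$, we conclude that $p\ge3$.
\end{proof}

\end{document}
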